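\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sch}{Sch}
\newcommand{\thi}{\theta_{\rm in}}
\newcommand{\tho}{\theta_{\rm out}}
\newcommand{\Ti}{T_{\rm in}}
\newcommand{\To}{T_{\rm out}}

\begin{document}

\begin{center}
{\Large The R\'enyi Page Curve of an Eternal Black Hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the R\'enyi entropies $S_n$, for all $n>1$, of the radiation of an eternal black hole in JT gravity coupled to reservoirs, as functions of time in the slow emission limit.
At the Page time the backreaction of the replicas is a leading-order effect, even without an island.
The replica-symmetric path integral reduces to a minimization over histories of the black hole temperature, which we solve exactly.
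The growth of $S_n$ is nonlinear.
Its asymptotic rate is the von Neumann rate times $1/n$ for $n\le2$, and times $n/[4(n-1)]$ for $n\ge2$.
The change at $n=2$ occurs because the dominant history then cools to extremality.
There is exactly one Page transition, and for large extremal entropy the purity reaches it at twice the usual Page time.
\end{abstract}

\tableofcontents

\section{Introduction}

An eternal black hole in equilibrium with two reservoirs is the simplest system whose Page curve \cite{Page} can be derived from gravity.
Consider JT gravity coupled to a CFT of central charge $c$, with a flat reservoir attached to each boundary.
In units with $4G=1$, the black hole entropy at inverse temperature $\beta$ is $S_{\rm BH}=\phi_0+2\pi\phi_r/\beta$.
In the slow emission limit $\phi_r/\beta\gg c$, the quantum extremal surface (QES) prescription \cite{EW,Penington,AEMM} gives the von Neumann entropy of the radiation and the Page time as
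\begin{align}
S_1(t)\approx\min\left\{\frac{2\pi c\,t}{3\beta},\ 2S_{\rm BH}\right\},\qquad t_1=\frac{3\beta S_{\rm BH}}{\pi c}\,.
\label{vn}
\end{align}
This result is due to \cite{AMM}.
It is the main computation in Mahajan's lectures \cite{Mahajan}, whose setup we follow.

The path integral behind (\ref{vn}) computes $\Tr\rho^n=e^{-(n-1)S_n}$, where $\rho$ is the density matrix of the radiation \cite{AHMST,PSSY}.
Away from $n=1$ the twist operators backreact, and the equation of motion of the boundary is coupled to a conformal welding problem.
This problem has been studied near $n=1$ \cite{GHT,KNOW}.
At finite $n$ it has been treated by expanding in the coupling $\kappa$ \cite{HKP,YLG}, where we define
\begin{align}
\kappa:=\frac{c\beta}{12\phi_r}\,,\qquad \Lambda:=\frac{\pi\phi_r}{\beta}\,,\qquad s:=\frac{\kappa t}{\beta}\,.
\end{align}
The closest work to ours is that of Hollowood, Kumar and Piper \cite{HKP}.
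They obtained $n$-dependent Page times for $\kappa\ll1$, taking the map between bulk and reservoir time to be a small perturbation of the trivial map.
The trivial map gives what we will call the rigid curve,
\begin{align}
S_n^{\rm rigid}(t)=\min\left\{\Big(1+\frac1n\Big)\frac{\pi c\,t}{3\beta},\ \ 2\phi_0+2\Big(1+\frac1n\Big)\Lambda\right\}.
\label{rigid}
\end{align}

However, the expansion in $\kappa$ is not uniform in time.
A flux of order $c/\beta^2$ changes the black hole energy by a finite fraction once $s$ is of order one, and $t_1$ corresponds to $s\ge1/2$.
To find the Page curve one must therefore take $\kappa\to0$ at fixed $s$.
We do this here, with the following results.
\begin{enumerate}
\item The R\'enyi entropy is a minimum over histories of the black hole temperature and over islands,
\begin{align}
S_n=\min\left\{\mathcal S+\frac{n}{n-1}\,\mathcal D\right\}.
\label{master}
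\end{align}
Here $\mathcal S$ is the generalized entropy of the history and $e^{-\mathcal D}$ is its probability.
They are given in (\ref{Dfun}) and (\ref{Sfun}).

\item The minimum is the smaller of two explicit functions of time, (\ref{SH}) and (\ref{SI}).
They describe no island, and one island that ends near the two horizons at time $t$.
They cross exactly once, and each lies strictly below its counterpart in (\ref{rigid}).

\item Without an island, the dominant history cools the black hole.
At large $s$ it spends most of its time at temperature $(2/n-1)/\beta$ if $n<2$, and near zero temperature if $n\ge2$.
The growth rate tends to $r_n\cdot 2\pi c/(3\beta)$, where
\begin{align}
r_n=\frac1n\quad(1\le n\le2)\,,\qquad r_n=\frac{n}{4(n-1)}\quad(n\ge2)\,.
\label{rn}
\end{align}

\item For $\phi_0\gg\Lambda$ the R\'enyi Page time is $t_n\approx t_1/r_n$.
Well before this time, and for $s\gg1$, the largest eigenvalue of $\rho$ is $e^{-S_1/4}$ to leading exponential order.
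The rigid curve gives $e^{-S_1/2}$.
\end{enumerate}

Several of the ideas we use have appeared elsewhere.
Rare fluctuations of a conserved quantity are known to slow the growth of R\'enyi entropies in diffusive systems \cite{RPK,Huang}.
Backreaction on replica saddles has been studied in the SYK chain \cite{GLQ} and in the RST model \cite{AF}.
A formula of the type (\ref{master}), with areas in place of histories, underlies the modified cosmic brane proposal \cite{DKR}, and Virrueta has conjectured a hydrodynamic version for holographic plasmas \cite{Virrueta}.
Our slow expansion of the Schwarzian action parallels the one used for the SYK lattice in \cite{BJMM}.
What is new here is the derivation of (\ref{master}) for the black hole coupled to reservoirs, and its solution.

The article is organized as follows.
Section \ref{sec:pi} derives (\ref{master}).
This is a leading-order semiclassical derivation, under assumptions listed in section \ref{sec:setup}.
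Section \ref{sec:page} solves the minimization problem, with complete proofs and no further approximation.

\section{The replica path integral in the slow limit}
\label{sec:pi}

\subsection{Setup}
\label{sec:setup}

The system starts in the thermofield double state at temperature $T=1/\beta$, and both sides evolve forward for a time $t$.
The radiation region consists of the reservoirs beyond two points $O$ and $O'$, each a distance of order $\beta$ from its boundary.
We drop the cutoff-dependent constants associated with these points.
We write
\begin{align}
a:=\frac{\pi c}{12}\,,\qquad C:=\frac{\phi_r}{2\pi}\,,\qquad \nu:=\frac1n\,.
\end{align}
A black hole at temperature $T_b=1/\beta_b$ has energy $E=\pi\phi_rT_b^2$ and entropy $S(E)=\phi_0+2\pi\phi_rT_b$.
A chiral beam at temperature $T'$ carries energy flux $aT'^2$ and entropy flux $2aT'$.
Note that $aTt=\Lambda s$.

We take $c$ large and then $\kappa\to0$, holding $n$, $s$ and $\phi_0/\Lambda>0$ fixed.
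We keep the terms of order $\Lambda=a/\kappa$ in the action.
The calculation rests on three things.
\begin{itemize}
\item As in \cite{AHMST,HKP}, we assume that replica-symmetric saddles dominate, and we continue in $n$ using the $\mathbb Z_n$ quotient.
\item The CFT has a unique vacuum and a discrete spectrum, so only the vacuum propagates along a long tube. The late-time factorization in \cite{Mahajan} uses the same property.
\item We expand in slow time derivatives. This expansion does not resolve the Euclidean part of the contour or the neighborhoods of the twist points. Each of these regions lasts at most a scrambling time, of order $\beta\log(1/\kappa)$. By power counting, each adds $O(c\log(1/\kappa))\ll\Lambda$ to the action and changes $E$ by a vanishing fraction. We use these regions only to supply matching conditions.
\end{itemize}

\subsection{JT gravity on the time folds}

The boundary of one replica consists of two Euclidean arcs of length $\beta/2$ and two real-time folds, one on each side.
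Each fold has a ket branch and a bra branch.
In Kruskal coordinates, we place the boundary of a branch at $x^\pm=\pm e^{\pm\eta}$.
Its action is \cite{MSY}
\begin{align}
-C\int\d t\,\Sch(e^\eta,t)=C\int\d t\left[\tfrac12\dot\eta^2-\Sch(\eta,t)\right].
\end{align}
Write
\begin{align}
\eta_{\rm ket}=\eta-\tfrac{\i}{2}\chi\,,\qquad \eta_{\rm bra}=\eta+\tfrac{\i}{2}\chi\,,\qquad \omega:=\dot\eta=2\pi T_b\,,\qquad q:=\chi/\omega\,.
\end{align}
We take $\omega$ and $\chi$ to vary on the time scale $\beta/\kappa$, but we do not assume that their variations are small.
The term $\Sch(\eta,t)$ is then suppressed by $\kappa^2$, and $E=C\omega^2/2$.
A fold has weight $\exp\left(C\int\omega\dot\chi\,\d t\right)$.

The two Euclidean arcs together subtend the angle $\Theta=2\pi+\chi_L(0)+\chi_R(0)$.
Including the topological term, their weight is $\exp(\phi_0+C\Theta^2/2\beta)$.

Next consider a branch point $P$ of a replica wormhole.
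It lowers the Euler characteristic by $n-1$, which gives a factor $e^{-(1-\nu)\phi_0}$ per replica.
Its position is set by a balance between the dilaton gradient, of order $\Lambda$, and the force from the matter, of order $c$.
Like a QES, it therefore sits close to the horizon, at $|x^+x^-|\lesssim\kappa$.
On the slow time scale it is labeled only by a side and a time $t_P$.
The usual QES has $t_P=t$, but we will allow any $t_P\le t$.

In the quotient, $P$ is a cone of angle $2\pi\nu$.
The gluings of ket to bra on its two sides differ by a rotation about $P$ through the deficit angle $2\pi(1-\nu)$, that is, by an imaginary boost \cite{CDMRW}.
This multiplies the differential of the null coordinate along the horizon by a constant phase, and so it shifts $\chi$.
The matching conditions are thus as follows.
At the tip of a fold, ket and bra agree and $\chi=0$.
Going back from the tip, $\chi$ drops by $2\pi(1-\nu)$ at each branch point.
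The drop is a change of frame and does not contribute to $\dot\chi$.

Integrating by parts on each fold gives
\begin{align}
C\int\omega\dot\chi\,\d t=-C\omega(0)\chi(0)-(1-\nu)\sum_P2\pi C\omega(t_P)-\int q\dot E\,\d t\,.
\end{align}
Extremizing over $\chi_L(0)$ and $\chi_R(0)$ sets $\omega_L(0)=\omega_R(0)=\Theta/\beta$.
The terms at time zero then add up to $S(E(0))-\beta E(0)$.
We divide by $Z(\beta)=e^{\phi_0+\Lambda}$, use $2\pi C\omega=S(E)-\phi_0$, and define $\theta:=T_b/T$.
The logarithm of the gravitational weight, per replica, is
\begin{align}
W_{\rm grav}=-\Lambda\,(\theta(0)-1)^2-(1-\nu)\sum_PS(E(t_P))-\sum_{L,R}\int q\dot E\,\d t\,.
\label{Wgrav}
\end{align}

\subsection{Some R\'enyi entropy formulas for slowly varying beams}

We now find the logarithm $W_{\rm mat}$ of the matter path integral, again per replica.
The modes that cross the boundary during a given stretch of time occupy an annulus in the complexified $x^+$ or $x^-$ plane.
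This annulus separates the twist points at later times on that side from all the others.
If it encloses the endpoint of the radiation region and an even number of branch points, the $n$ sheets join into one tube.
We say that such times lie outside the island, and set $\mu=\nu$.
If the number of branch points is odd, there are $n$ separate tubes.
These times lie inside the island, and we set $\mu=1$.
In both cases a tube is made of $1/\mu$ strips.

The outgoing modes are prepared by a Rindler strip, whose edges lie at $\eta_{\rm bra}$ and $\eta_{\rm ket}-2\pi\i$.
Its width is $2\pi+\chi$, or $\beta_b+q$ in units of boundary time.
The ingoing modes are prepared by the thermal strip of the reservoir, which has width $\beta$.
Its edges are identified in the bulk at equal values of $\eta$.
The ket time $t'$ is therefore glued to the bra time $t'-\i q$, and the net width is $\beta-q$.

This solves the welding problem to leading order.
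A tube of slowly varying circumference $\ell(t)$ is uniformized by $\int\d t/\ell$, up to relative corrections of order $\dot\ell\sim\kappa$.
Its stress tensor is that of a beam at temperature $1/\ell$.
The two beams thus have temperatures
\begin{align}
\To=\frac{\mu}{\beta_b+q}\,,\qquad \Ti=\frac{\mu}{\beta-q}\,.
\label{beams}
\end{align}
A change of $q$ displaces the bulk clock relative to the reservoir clock, in opposite directions on the two branches.
The Ward identity that gives the energy balance equation \cite{EMV,AHMST} then reads\footnote{See \cite{ALM} for the corresponding construction of the Euclidean induced action.}
\begin{align}
\delta W_{\rm mat}=\int a\,(\Ti^2-\To^2)\,\delta q\ \d t\,.
\label{ward}
\end{align}

It remains to find $W_{\rm mat}$ at $q=0$, where the geometry is real.
The outgoing modes are in the vacuum of $x^-$, and the ingoing modes are thermal.
Without an island, the one-interval formula \cite{CC} gives a von Neumann entropy per side of
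\begin{align}
\frac{c}{12}\left[\eta(t)-\eta(0)+2\pi Tt\right]=2a\int(T_b+T)\,\d t\,,
\end{align}
up to terms of order $c$.
The R\'enyi entropy is $(1+\nu)/2$ times this, so each side contributes $-a(1-\nu^2)\int(T_b+T)\,\d t$ to $W_{\rm mat}$.
Inside an island the tubes are those of the unreplicated problem, and unitarity sets their contribution at $q=0$ to zero.
Integrating (\ref{ward}) from these values, we obtain
\begin{align}
W_{\rm mat}=\sum_{L,R}\int H\,\d t\,,\qquad H=a\mu^2\left[\frac1{\beta_b+q}+\frac1{\beta-q}\right]-a\,(T_b+T)\,.
\label{H}
\end{align}
At $\mu=1$, $H$ is the known generating function for energy transfer between two CFT reservoirs \cite{BD,GK}.

There is an independent check of (\ref{H}).
Energy balance holds separately on the ket and on the bra, and so far we have used only the mean of these two equations.
The outgoing flux is the same on the two branches.
The ingoing flux is evaluated on the two edges of the thermal strip, at $t$ on the bra and at $t-\i\beta$ on the ket.
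Since $E_{\rm bra}-E_{\rm ket}=\i C\omega\dot\chi$, the difference of the two equations says that $C\omega\dot\chi-\beta a\Ti^2$ is constant in time.
On the other hand, varying $\int(C\omega\dot\chi+H)\,\d t$ with respect to $\omega$ at fixed $\chi$ gives
\begin{align}
C\omega\dot\chi-\beta a\Ti^2=-H-aT\,.
\end{align}
This is indeed constant, because $H$ is the conserved Hamiltonian of the pair $(E,q)$.

\subsection{A variational formula}

The path integral runs over real $\eta_{\rm ket}-\eta_{\rm bra}$, so the $q$ contour is parallel to the imaginary axis.
On the real interval $-\beta_b<q<\beta$, the function $q\dot E-H$ is concave.
The contour can be shifted to pass through its unique maximum, where $\dot E=a(\Ti^2-\To^2)$.
By (\ref{beams}), the value at the maximum is
\begin{align}
a\left[\beta_b\To^2+\beta\Ti^2+T_b+T-2\mu(\Ti+\To)\right].
\label{value}
\end{align}
This expression is convex in $\Ti^2$ and $\To^2$.
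The values (\ref{beams}) minimize it at fixed $\dot E$, with $q$ as the Lagrange multiplier.
What remains is an integral over real histories with a positive weight, and it is dominated by the history of least action.

Let $\thi:=\Ti/T$ and $\tho:=\To/T$.
Let $\sigma\in[0,s]$ be the rescaled time, and denote $\d/\d\sigma$ by a prime.
A history consists of nonnegative functions $\theta,\thi,\tho$ on each side, with a common value of $\theta(0)$, that obey
\begin{align}
2\theta\theta'=\thi^2-\tho^2\,.
\label{constraint}
\end{align}
In these variables (\ref{value}) is $aT L_\mu$, where
\begin{align}
L_\mu=\frac{(\tho-\theta)^2}{\theta}+(\thi-1)^2+2(1-\mu)(\thi+\tho)\,.
\end{align}
Combining this with (\ref{Wgrav}) gives $\log\Tr\rho^n=-n\min\{\mathcal D+(1-\nu)\mathcal S\}$.
This is (\ref{master}), with
\begin{align}
\mathcal D&=\Lambda\,(\theta(0)-1)^2+\Lambda\sum_{L,R}\int_0^s\left[\frac{(\tho-\theta)^2}{\theta}+(\thi-1)^2\right]\d\sigma\,,\label{Dfun}\\
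\mathcal S&=\sum_P\left(\phi_0+2\Lambda\theta_P\right)+2\Lambda\int_{\text{outside island}}(\thi+\tho)\,\d\sigma\,.\label{Sfun}
\end{align}

The functional $\mathcal D$ is the relative entropy of the initial black hole and of the two beams with respect to their typical states.
The functional $\mathcal S$ is the area term plus the entropy of the beams that the island does not cover.
Neither depends on $n$.
It follows that $S_n$ is non-increasing and $(n-1)S_n$ is concave in $n$, as they must be for any density matrix.
As $n\to1$, the minimum is forced onto the history with $\mathcal D=0$, which is $\theta=\thi=\tho=1$.
Then $\mathcal S$ equals $8\Lambda s$ without an island and $2S_{\rm BH}$ with one, and we recover (\ref{vn}).

\section{R\'enyi Page curve for an eternal black hole}
\label{sec:page}

\subsection{A lower bound on the action}

Let $I:=[\mathcal D+(1-\nu)\mathcal S]/\Lambda$, so that $S_n=\Lambda\min I/(1-\nu)$.
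By (\ref{constraint}),
\begin{align}
L_\mu=\hat L_\mu+\tfrac12\big[(1-\theta)^2\big]'\,,\qquad
\hat L_\mu:=\frac{1+\theta}{2\theta}(\thi^2+\tho^2)+1+\theta-2\mu(\thi+\tho)\,.
\label{sym}
\end{align}
Since $\hat L_\mu$ is symmetric in the two beams, we can reverse time on the left side and exchange the labels of its beams.
The two sides then form a single history on $[-s,s]$, with
\begin{align}
I=\tfrac12(1-\theta(-s))^2+\tfrac12(1-\theta(s))^2+\int_{-s}^s\hat L_\mu\,\d\sigma+(1-\nu)\sum_P\left(\frac{\phi_0}{\Lambda}+2\theta_P\right).
\label{I}
\end{align}
The point $\sigma=0$ no longer plays a special role.
This is a further check, since the thermofield double is invariant under opposite time translations of its two sides.

Let $A=(1+\theta)/2\theta$.
For $|\lambda|<A$, completing squares gives
\begin{align}
\hat L_\mu-\lambda(\thi^2-\tho^2)\ \ge\ 1+\theta-\frac{\mu^2}{A-\lambda}-\frac{\mu^2}{A+\lambda}\,,
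\end{align}
with equality when $\thi=\mu/(A-\lambda)$ and $\tho=\mu/(A+\lambda)$.
The right side decreases to $-\infty$ as $|\lambda|$ grows.
At $\lambda=0$ it equals
\begin{align}
V_\mu(\theta):=1+\theta-\frac{4\mu^2\theta}{1+\theta}\,.
\end{align}
Given any $h\le V_\mu(\theta)$, we can therefore choose $\lambda$, with the sign of $\theta'$, so that the right side equals $h$.
Using (\ref{constraint}), we get\footnote{We take $\theta$ to be absolutely continuous. On the set where $\theta=0$, finite action requires $\thi=\tho=0$ almost everywhere. There $\hat L_\mu=1=V_\mu(0)$, and the bound still holds.}
\begin{align}
\hat L_\mu\ \ge\ h+\Pi_\mu(\theta,h)\,|\theta'|\,,\qquad \Pi_\mu(\theta,h):=(1+\theta)\sqrt{\frac{V_\mu(\theta)-h}{1+\theta-h}}\,.
\label{bound}
\end{align}
Equality is attained on histories with speed
\begin{align}
|\theta'|=\frac{(1+\theta-h)^{3/2}\,(V_\mu(\theta)-h)^{1/2}}{2\mu^2\theta}=-\frac1{\partial_h\Pi_\mu}\,.
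\label{speed}
\end{align}

The function $V_1=(1-\theta)^2/(1+\theta)$ decreases on $[0,1]$.
The function $V_\nu$ is minimized over $\theta\ge0$ at $\theta_*$, and increases beyond it, where
\begin{align}
\theta_*:=\max\{2\nu-1,\,0\}\,,\qquad
h_*:=V_\nu(\theta_*)=\begin{cases}4\nu(1-\nu)&n\le2\,,\\[2pt]1&n\ge2\,.\end{cases}
\label{star}
\end{align}
This is the origin of the transition at $n=2$.

\subsection{Early time growth}

We claim that the minimum over histories without an island is
\begin{align}
S_n^{\rm H}&=\frac{2\Lambda}{1-\nu}\,f_{\rm H}(s)\,,\qquad f_{\rm H}(s):=\min_{\theta_*\le z\le1}F_{\rm H}(z,s)\,,\notag\\
F_{\rm H}(z,s)&:=V_\nu(z)\,s+\int_z^1\min\big\{\Pi_\nu(\theta,V_\nu(z)),\,1-\theta\big\}\,\d\theta\,.
\label{SH}
\end{align}

We first prove the lower bound.
Given a history, let $z$ be the point of $[\theta_*,1]$ closest to the lowest value of $\theta$, and let $h=V_\nu(z)$.
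Then $V_\nu(\theta)\ge h$ along the whole history, so (\ref{bound}) applies.
For $\theta\in[z,1]$ define $G(\theta)=\int_\theta^1\min\{\Pi_\nu(\tilde\theta,h),1-\tilde\theta\}\,\d\tilde\theta$, and extend $G$ by constants outside this interval.
Then
\begin{align}
\hat L_\nu\ge h+\left|\frac{\d G}{\d\sigma}\right|,\qquad \tfrac12(1-\theta)^2\ge G(\theta)\,.
\end{align}
At the lowest point of the history, $G$ equals $G(z)$.
Integrating from that point to each end gives $I\ge2hs+2G(z)=2F_{\rm H}(z,s)$.

Next we show that the bound is attained.
Squaring shows that $\Pi_\nu(\theta,h)<1-\theta$ exactly when $(1-\nu^2)(1+\theta)<h$.
The two functions inside the minimum in (\ref{SH}) therefore cross once, at
\begin{align}
\theta_e=\frac{V_\nu(z)}{1-\nu^2}-1=z+\frac{\nu^2(1-z)^2}{(1-\nu^2)(1+z)}\,.
\end{align}
Differentiate (\ref{SH}), using (\ref{speed}) and $\Pi_\nu(z,V_\nu(z))=0$.
The result is
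\begin{align}
\partial_zF_{\rm H}=\partial_zV_\nu(z)\,\big[s-\tau(z)\big]\,,\qquad \tau(z):=\int_z^{\theta_e}\frac{\d\theta}{|\theta'|}\,.
\end{align}
We show below that $\tau$ decreases strictly from $\infty$ to $0$ on $(\theta_*,1)$.
Hence $F_{\rm H}$ has a unique minimum, at the solution of $\tau(z)=s$.
Consider the symmetric history with $\theta(0)=z$ that rises at the speed (\ref{speed}) toward both ends.
It reaches $\theta_e$ at $\sigma=\pm s$ and saturates every inequality above.
This proves (\ref{SH}).

To study $\tau$, put $w=1+z$, $k=4\nu^2$ and $g(u)=u^2/(1-u^2)$.
The substitution $\theta=z+(kz/w)\,g(u)$ gives
\begin{align}
\tau(z)=w\int_0^{u_e}\frac{\theta}{z}\left[1-\frac{k}{w(1+\theta)}\right]^{-1/2}\d u\,,\qquad u_e^2=\frac{(1-z)^2}{w^2-kz}\,.
\label{tau}
\end{align}
Since $g(u_e)=(1-z)^2/[4z(1-\nu^2)]$, the upper limit $u_e$ decreases with $z$.
Write $u=u_ev$ and hold $v\in[0,1]$ fixed.
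Each factor in (\ref{tau}) then decreases with $z$:
\begin{itemize}
\item The logarithmic derivative of $(wu_e)^2$ is $-\frac{2}{1-z}+\frac{k(1-z)}{w(w^2-kz)}$. It is negative because $w^2-kz\ge(1-z)^2$ and $k<4\nu\le2w$.
\item The ratio $\theta/z=1+(k/w)\,g(u_ev)$ decreases.
\item We have $w(1+\theta)=(1-\xi)w^2+\xi\,w(1+\theta_e)$, where $\xi=v^2(1-u_e^2)/(1-v^2u_e^2)\in[0,1]$. The quantities $\xi$, $w^2$ and $w(1+\theta_e)$ all increase with $z$, and $w(1+\theta_e)\ge w^2$. So $w(1+\theta)$ increases.
\end{itemize}
As $z\to1$, we find $\tau\approx(1-z)/(1-\nu^2)$.
As $z\to\theta_*$ the integral diverges, at $u=0$ if $n<2$ and at $u=1$ if $n\ge2$.
This completes the argument.

The growth rate follows from $\partial_sf_{\rm H}=V_\nu(z)$.
In parametric form,
\begin{align}
t=\frac{\beta}{\kappa}\,\tau(z)\,,\qquad \frac{\d S_n^{\rm H}}{\d t}=\frac{\pi c}{6\beta}\,\frac{V_\nu(z)}{1-\nu}\,.
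\end{align}
The rate decreases strictly with time.
At small $s$,
\begin{align}
S_n^{\rm H}=(1+\nu)\Lambda\left[4s-(1-\nu^2)s^2+\ldots\right],
\end{align}
and the first term is the rigid result (\ref{rigid}).
At large $s$ we have $z\to\theta_*$, and so
\begin{align}
f_{\rm H}(s)=h_*s+W_*+o(1)\,,\qquad W_*:=\int_{\theta_*}^1\min\{\Pi_\nu(\theta,h_*),1-\theta\}\,\d\theta\,.
\label{late}
\end{align}
The asymptotic rate relative to the von Neumann rate is $h_*/[4(1-\nu)]$, which is (\ref{rn}).

Two cases are especially simple.
For the purity, $\Pi_{1/2}(\theta,1)=\sqrt{\theta(1+\theta)}$ and $\theta_e=1/3$, so $W_*=\frac12-\frac18\log3$.
At large $s$ this gives
\begin{align}
S_2^{\rm H}\approx\frac{\pi c\,t}{3\beta}+\left(2-\tfrac12\log3\right)\frac{\pi\phi_r}{\beta}\,.
\end{align}
For $n\to\infty$ we have $F_{\rm H}=(1+z)s+\frac12(1-z)^2$.
The min-entropy is then $\Lambda(4s-s^2)$ for $s\le1$, and $\Lambda(1+2s)$ for $s\ge1$.

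The physics is easy to describe.
A colder black hole exchanges less entropy with the reservoirs, so $\Tr\rho^n$ favors histories in which it is cold, although these are improbable.
For $n\ge2$ the best history at late times exchanges almost nothing.
Its weight is the probability $e^{-aTt}$, per side and per replica, that the incoming beam is empty.

\subsection{Late time saturation and islands}
\label{sec:island}

Now put one branch point at each end of $[-s,s]$, so that $\mu=1$ throughout.
Apart from $\phi_0$, each end contributes to (\ref{I}) the amount
\begin{align}
B(\theta):=\tfrac12(1-\theta)^2+2(1-\nu)\theta\,.
\end{align}
Its minimum over $\theta\ge0$ is $B(\theta_*)=h_*/2$, and $\partial_\theta B=\theta+1-2\nu$.
We claim that the minimum over such histories is
\begin{align}
S_n^{\rm I}&=2\phi_0+\frac{2\Lambda}{1-\nu}\,f_{\rm I}(s)\,,\qquad f_{\rm I}(s):=\min_{\theta_*\le z\le1}F_{\rm I}(z,s)\,,\notag\\
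F_{\rm I}(z,s)&:=V_1(z)\,s+\frac{h_*}{2}+\int_{\theta_*}^z\min\big\{\Pi_1(\theta,V_1(z)),\,\theta+1-2\nu\big\}\,\d\theta\,.
\label{SI}
\end{align}

For later use we prove the lower bound for an island occupying any interval $[\sigma_1,\sigma_2]$.
Let $z$ be the point of $[\theta_*,1]$ closest to the highest value of $\theta$ on the island, and let $h=V_1(z)$.
Then $V_1(\theta)\ge h$ on the island.
For $\theta\in[\theta_*,z]$ define
\begin{align}
K(\theta)=\frac{h_*}{2}+\int_{\theta_*}^\theta\min\{\Pi_1(\tilde\theta,h),\,\tilde\theta+1-2\nu\}\,\d\tilde\theta\,,
\end{align}
and extend $K$ by constants.
As before, $\hat L_1\ge h+|\d K/\d\sigma|$ and $B\ge K$.
At the highest point of the history, $K$ equals $K(z)$.
Therefore
\begin{align}
B(\theta(\sigma_1))+B(\theta(\sigma_2))+\int_{\sigma_1}^{\sigma_2}\hat L_1\,\d\sigma\ \ge\ h(\sigma_2-\sigma_1)+2K(z)\,.
\label{islandbound}
\end{align}
For the full interval, the right side is $2F_{\rm I}(z,s)$.

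To see that the bound is attained, note that $\Pi_1(\theta,h)>\theta+1-2\nu$ exactly when
\begin{align}
h<\frac{(n-1)(1+\theta)(\nu-\theta)}{1+\theta-\nu}\,.
\end{align}
On $[\theta_*,\nu]$ the right side decreases from $V_1(\theta_*)$ to zero, and beyond $\nu$ it is negative.
So there is again a single crossing point $\theta_e$, which now lies below $z$.
We find $\partial_zF_{\rm I}=\partial_zV_1(z)\,[s-\tilde\tau(z)]$, where $\tilde\tau$ is the time needed to fall from $z$ to $\theta_e$ at the speed (\ref{speed}).
At an interior minimum $\tilde\tau(z)=s$, and the corresponding symmetric history saturates the bound.

It remains to examine the two endpoints.
As $z\to1$, the double zero of $V_1$ makes $\tilde\tau$ diverge, so $z=1$ is never a minimum.
For $n<2$, $\tilde\tau$ tends to zero as $z\to\theta_*$, so $z=\theta_*$ is not a minimum when $s>0$.
For $n\ge2$ the minimum may lie at $z=0$.
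In that case it is attained by the history $\theta\equiv0$, for which $F_{\rm I}=s+\frac12$.
This proves (\ref{SI}).

The history $\theta\equiv0$ lies outside the range of the slow expansion, but it never gives the dominant contribution.
Indeed, $f_{\rm H}(s)<F_{\rm H}(0,s)\le s+\frac12$ for $n\ge2$.

Unlike the island branch of (\ref{vn}), the function $S_n^{\rm I}$ depends on time at leading order.
As a minimum of affine functions with nonnegative slopes, $f_{\rm I}$ is concave and non-decreasing.
It rises from $f_{\rm I}(0)=h_*/2$ toward $F_{\rm I}(1,s)=1-\nu^2$.
Hence
\begin{align}
\lim_{s\to\infty}S_n^{\rm I}=2\phi_0+2(1+\nu)\Lambda\,.
\end{align}
This is twice the thermal R\'enyi entropy of one black hole, in agreement with (\ref{rigid}).

The limiting history provides one more check.
It has $h=0$, and it ends with $\theta=\thi=\nu$ and $\tho=1$.
We can compare this with the Euclidean solution with one branch point \cite{AHMST,HKP}.
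At small $\kappa$, that solution has black hole temperature $T/n$.
Its stress tensor is the Schwarzian of $(1-v_O/v)^{1/n}$, where $v=e^{2\pi(y\pm t)/\beta}$, the coordinate $y$ is the distance into the reservoir, and $v_O$ is the value of $v$ at the twist point.
On the boundary, at earlier real times, $v\ll v_O$ for the ingoing beam and $v\gg v_O$ for the outgoing beam.
The beam temperatures are then $T/n$ and $T$, exactly as we found.

\subsection{Other islands}

We now show that no other arrangement of branch points has lower action, so that
\begin{align}
S_n(t)=\min\{S_n^{\rm H},\,S_n^{\rm I}\}\,.
\label{final}
\end{align}
If there are more than two branch points, we can remove all but the first and the last.
This lowers $\mathcal S$ and leaves $\mathcal D$ unchanged.
It is therefore enough to consider one island $[\sigma_1,\sigma_2]$.

Completing squares gives $L_\nu\ge(1-\nu^2)(1+\theta)\ge1-\nu^2$.
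Together with (\ref{sym}), this shows that the part of the history to the right of the island obeys
\begin{align}
\tfrac12(1-\theta(s))^2+\int_{\sigma_2}^s\hat L_\nu\,\d\sigma\ \ge\ \tfrac12(1-\theta(\sigma_2))^2+(1-\nu^2)(s-\sigma_2)\,.
\end{align}
The part to the left obeys the mirror image of this inequality.
Combining these with (\ref{islandbound}), we obtain
\begin{align}
I\ \ge\ 2(1-\nu)\frac{\phi_0}{\Lambda}+2K(z)+2s\,\min\{h,\,1-\nu^2\}\,.
\label{mixed}
\end{align}
If $h\le1-\nu^2$, the last two terms equal $2F_{\rm I}(z,s)$, and we are done.

Otherwise, we use $2K(z)\ge h_*\ge1-\nu^2$, which follows from (\ref{star}).
The last two terms of (\ref{mixed}) are then at least $(1-\nu^2)(1+2s)$.
For $s\le\frac12$, this is at least $4(1-\nu^2)s=2F_{\rm H}(1,s)$, so the history does no better than $S_n^{\rm H}$.
For $s\ge\frac12$, it is at least $2(1-\nu^2)=2F_{\rm I}(1,s)$, so the history does no better than $S_n^{\rm I}$.
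This proves (\ref{final}).

The two entries of the rigid curve (\ref{rigid}) are the values of (\ref{SH}) and (\ref{SI}) at $z=1$.
Since $z=1$ is not a minimizer for $s>0$, both branches lie strictly below their rigid counterparts.

\subsection{The Page time and the entanglement spectrum}

The slope of $f_{\rm H}$ is strictly larger than $h_*$.
The slope of $f_{\rm I}$ is at most $V_1(\theta_*)\le V_\nu(\theta_*)=h_*$.
The difference $f_{\rm H}-f_{\rm I}$ therefore increases strictly, from $-h_*/2$ to infinity.
So there is exactly one Page transition, at the solution $s_n$ of
\begin{align}
f_{\rm H}(s_n)-f_{\rm I}(s_n)=(1-\nu)\,\frac{\phi_0}{\Lambda}\,.
\end{align}
For $\phi_0\gg\Lambda$, equation (\ref{late}) gives
\begin{align}
t_n=\frac{12\phi_r}{c\,h_*}\left[(1-\nu)\frac{\phi_0}{\Lambda}+1-\nu^2-W_*+o(1)\right].
\end{align}
To leading order,
\begin{align}
t_n\approx n\,t_1\quad(1\le n\le2)\,,\qquad t_n\approx4\Big(1-\frac1n\Big)t_1\quad(n\ge2)\,.
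\end{align}

Finally, consider the window $1\ll s\ll\phi_0/\Lambda$, in which $S_1=8\Lambda s$.
To leading order,
\begin{align}
-\log\Tr\rho^n\approx\begin{cases}(1-1/n)\,S_1&1\le n\le2\,,\\[2pt] n\,S_1/4&n\ge2\,.\end{cases}
\end{align}
The limit $n\to\infty$ shows that the largest eigenvalue of $\rho$ is $e^{-S_1/4}$.
The right side is continuously differentiable in $n$, so a Legendre transform gives the number $N(\epsilon)$ of eigenvalues larger than $e^{-\epsilon}$:
\begin{align}
\log N(\epsilon)\approx\min_{n\ge1}\left[n\epsilon+\log\Tr\rho^n\right]=2\sqrt{S_1\epsilon}-S_1\,,\qquad \tfrac14S_1\le\epsilon\le S_1\,.
\end{align}
The rigid curve would instead give the Calabrese--Lefevre spectrum \cite{CL}, which starts at $\epsilon=S_1/2$.

\section{Concluding remarks}

Let us recap the logic.
We set up the path integral for $\Tr\rho^n$ and took the slow limit at times comparable to the Page time.
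In this limit the matter lives on long thin tubes, and the welding problem becomes local in time.
The remaining integral is over histories of the black hole temperature.
The QES formula evaluates the generalized entropy on the typical history, while every $n>1$ selects an atypical one.
The table summarizes the consequences for $\phi_0\gg\Lambda$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & rigid curve & $1\le n\le2$ & $n\ge2$\\
\hline
asymptotic growth rate, relative to $n=1$ & $\frac{n+1}{2n}$ & $\frac1n$ & $\frac{n}{4(n-1)}$\\
\hline
Page time $t_n/t_1$ & $\frac{2n}{n+1}$ & $n$ & $\frac{4(n-1)}{n}$\\
\hline
\end{tabular}
\end{center}

The results have some limitations.
We assumed replica symmetry, and we did not treat $n<1$ or the rounding of the Page transition.
We estimated the regions near the twist points by power counting and did not solve them.
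Doing so would give the corrections of order $c\log(1/\kappa)$ and the precise position of the QES.

Also, all our statements about large $s$ refer to the limit taken after $\kappa\to0$.
For $n<2$ the dominant history stays at a finite temperature, so the slow expansion never breaks down.
For $n\ge2$ its lowest temperature $zT$ keeps falling, and the expansion needs $z\gg\kappa$.
At fixed $n>2$, this restricts the derivation to $s\ll\log(1/\kappa)$.
We expect that the rate changes only by a relative amount of order $\kappa$ at later times, since its leading term is just the probability of an empty incoming beam, but we have not derived this.
It would be interesting to settle the question using the low-energy description of \cite{ALM}.

\end{document}
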